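# A short proof of Xu's Picard-rank bounds for Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kai Xu recently bounded the Picard number of Calabi–Yau threefolds with finitely many marked nef chambers. Assuming his Integral Anosov Conjecture, he also bounded it when the birational group acts cocompactly on the projectivized movable interior. We give a much shorter proof of his main theorem. The main new step is a balancing lemma for nef classes, proved with random signs and the Hodge index theorem.

## 1. Introduction

Throughout, $X$ is a smooth projective complex threefold with $K_X\simeq\mathcal O_X$ and $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$, and $\rho$ is its Picard number. A *model* is a smooth projective threefold $Y$ together with a composite of flops $X\dashrightarrow Y$. We identify divisors on all models by strict transform. The cones $\operatorname{Nef}(Y)\subset N^1(X)_{\mathbb R}$ are the *chambers*. We call $X$ *fibered* if some model has a morphism with connected fibres onto a normal projective curve or surface.

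Let $M\subset P$ be the closed movable and pseudoeffective cones. Put $\Omega=\mathbb P(\operatorname{int}M)$, and let $\Gamma\subset \mathrm{GL}(\rho,\mathbb Z)$ be the image of $\operatorname{Bir}(X)$. We say that $\Gamma$ *divides* $\Omega$ if it acts properly discontinuously and cocompactly on it.

**Integral Anosov Conjecture** [Xu]. There is an integer $N$ with the following property. If $n>N$, every finitely generated, torsion-free, word-hyperbolic subgroup of $\mathrm{SL}(n,\mathbb Z)$ whose inclusion in $\mathrm{SL}(n,\mathbb R)$ is projective Anosov has cohomological dimension at most $n-2$.

**Theorem 1** ([Xu, Theorem 1.1]).

(a) There is an absolute constant $B_0\ge 9$ such that $\rho\le B_0$ whenever $X$ is fibered or has finitely many chambers.

(b) Assume the conjecture. If $\Gamma$ divides $\Omega$, then $\rho\le\max\{9,N\}$.

(c) Assume the conjecture. Suppose there is an integer $b$ such that $\Gamma$ divides $\Omega$ for every nonfibered $X$ with $\rho>b$ and infinitely many chambers. Then every $X$ satisfies $\rho\le\max\{b,B_0,N\}$.

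### Previous results

Wilson [W1] introduced the use of rational points on the intersection cubic when $\rho$ is large. Nikulin and Shokurov [Ni] showed that $\rho>40$ forces a small extremal ray or a nonzero nef class of cube zero. The fibered case of (a) is due to Engel, Filipazzi, Greer, Mauri and Svaldi [EFGMS], and we quote it as Xu does.

The rest of the theorem is due to Xu, whose proof is the only one I know. Most of that proof concerns the finite-chamber case. It finds a large cubical face in the polytope dual to $P$. To exclude this face, it uses a sunflower and Ramsey-type extraction, Kakutani's fixed point theorem, a generic weight count and bounded complements. It also needs a long local theorem bounding the numerical span of a contracted fibre.

### What is new

The statement is unchanged. There are three simplifications of the proof.

1. **Large cubes are excluded directly.** Each direction of a cube supplies two movable divisors that differ by a definite amount (Lemma 6). Given many pairs of nef and big classes, one can distribute each pair between two weighted sums so that the sums are almost equal (Lemma 3). These facts are incompatible. This replaces all the tools just listed, that is, §2.4, §§3–5 and Appendices A and B of [Xu].
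2. **Finiteness of divisorial walls follows from one limit computation** (Lemma 9). Uehara's results and the analysis of plane cubics in [Xu, Lemma 6.2 and Appendix D] are not needed.
3. **Strict convexity of $\Omega$ has a short complete proof** (§6). Its fourth-derivative argument and its compactness argument for chambers, sketched in [Xu, Proposition C.8], are not needed.

I keep several ideas from [Xu]: the minimal linear system in Lemma 5, the search for cubes in Lemma 7, the arguments of §5.2, and the triangle in §6. They are proved here in full. No result of [Xu] is assumed, and no constant is optimized.

## 2. Standard facts

A *prime* is a prime divisor. Curve classes are regarded as linear forms on $N^1(X)_{\mathbb R}$.

**(F1) Minimal models** [KM, Sh, KMM, Ko1]. Let $D$ be an effective real divisor on a projective $\mathbb Q$-factorial canonical threefold with $K\sim0$. The $D$-MMP, meaning the MMP for $K+\varepsilon D$, terminates with $D$ nef. If $D$ is rational, it is then semiample. A divisorial step contracts a component of $D$.

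A small step from a model is a flop to a model. Starting from a model with $D\in M$, all steps are small. Every $\mathbb Q$-factorial terminal minimal threefold birational to $X$ is a model.

**(F2) Walls** [Ka]. The chambers have disjoint interiors and cover $\operatorname{int}M$. Inside the big cone they are locally finite and locally rational polyhedral.

A *wall* is a facet of a chamber $\operatorname{Nef}(Y)$ that meets the big cone. It is cut out by an extremal curve class $r$, which has a birational contraction $f:Y\to Z$ with $r^\perp=f^*N^1(Z)_{\mathbb R}$. If $f$ is small, its flop gives the chamber on the other side of the wall. Otherwise the wall is *divisorial*: it lies in $\partial M$, the exceptional locus is a prime $E$, and $r(E)<0\le r(E')$ for every other prime $E'$.

**(F3) Flop formula** [W2, (2.1.1)–(2.1.2)]. For the flop $Y\dashrightarrow Y^+$ of $r$, there are $\alpha,\beta>0$ with
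$$(x^3)_{Y^+}=(x^3)_Y-\alpha\,r(x)^3,\qquad c_2(Y^+)x=c_2(Y)x+\beta\,r(x).$$
We use three consequences.

- (i) If $u\in\operatorname{int}M$ and $\operatorname{vol}(u)=(u^3)_Y$, then $u$ is nef on $Y$. Indeed, each step of the $u$-MMP strictly increases $u^3$.
- (ii) If $u$ is nef on $Y$, then $c_2(Y)u\le c_2(Y')u$ for every model $Y'$. For $u$ ample on $Y$, run the $u$-MMP from $Y'$. The general case follows by continuity.
- (iii) Suppose the chamber decomposition is finite and polyhedral near $u$. Then the cubics of all models on which $u$ is nef agree to second order at $u$. Indeed, a general segment near $u$ joins any two of their chambers and crosses only flopping walls through $u$.

**(F4) The second Chern class.** The class $c_2(Y)$ is nonnegative on nef classes [Mi]. So is the orbifold class $\hat c_2(Z)$ of a projective canonical threefold with $K_Z\sim0$ [SW, CGG]. If $c_2(Y)\equiv0$, then by Yau's theorem $Y$ has an étale cover by an abelian threefold, so $\rho\le9$.

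If $\rho\ge22$, a nef rational class $D$ with $c_2(Y)D>0$ is semiample. For simply connected $Y$ this is Oguiso's theorem [Og]; see [LOP, Proposition 2.2]. In general apply it on the universal cover. This cover is finite by the Beauville–Bogomolov decomposition, because abelian threefolds and products of a K3 surface with an elliptic curve have $h^{1,1}\le21$.

**(F5) Nef and big divisors.** For a nef and big integral divisor $G$ on a model $Y$, vanishing gives
$$h^0(G)=G^3/6+c_2(Y)G/12\ge G^3/6 .$$
There is an absolute integer $k\ge2$ such that $|kG|$ is free and birational. Freeness of a fixed multiple is Kollár's theorem [Ko2]. Five times that multiple is very ample on the ample model, by Castelnuovo–Mumford regularity.

Call a finite set of primes *big* if its sum is big.

**Lemma 2.** Suppose $X$ is not fibered.

(a) An integral divisor with $h^0\ge2$ is big. Two distinct, numerically equivalent, effective integral divisors are big.

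(b) A nonbig set of primes is numerically linearly independent. There is a birational contraction $X\dashrightarrow Z$ that contracts exactly these primes, with $Z$ projective, $\mathbb Q$-factorial and canonical, and $K_Z\sim0$.

*Proof.* (a) By (F1), the moving part is semiample on some model. It is nonzero and $X$ is not fibered, so it is big. For the second assertion, numerically trivial divisors are torsion since $H^1(\mathcal O_X)=0$. Hence a multiple of either divisor has two sections.

(b) Independence follows from (a). Let $D$ be the sum of the primes. By (a), $h^0(jD)=1$ for all $j>0$. The semiample divisor produced by the $D$-MMP is therefore zero. ∎

## 3. The balancing lemma

On a smooth projective threefold, a product of three nef and big classes is positive. For $T$ nef and big, the Hodge index theorem says that the form $(x,y)\mapsto xyT$ has exactly one positive eigenvalue.

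**Lemma 3.** For every $\theta>1$ there is $m\ge2$ with the following property. Let $G_i^+,G_i^-$ $(1\le i\le m)$ be nef and big real classes on any smooth projective threefold. Then there are weights $w_i>0$ and signs $\varepsilon_i$ such that
$$U=\sum_i w_iG_i^{\varepsilon_i},\qquad V=\sum_i w_iG_i^{-\varepsilon_i}$$
satisfy $UD^2<\theta\,VD^2$ for every nef and big class $D$.

*Proof.* Below, $o(1)$ denotes a quantity bounded in absolute value by a function of $m$ alone that tends to zero.

*Weights.* Put $A_i=\frac12w_i(G_i^++G_i^-)$, $\delta_i=\frac12w_i(G_i^+-G_i^-)$ and $A=\sum A_i$. Minimize $A^3$ subject to $\prod w_i=1$. The minimum exists because $A^3\ge A_i^3$ tends to infinity with $w_i$. By Lagrange multipliers, the numbers $A_iA^2$ are then equal. Rescale so that
$$A^3=1,\qquad A_iA^2=1/m .$$
Since $A_i\pm\delta_i$ are nef, we have $|\delta_iA^2|\le1/m$ and $(A_i^2+\delta_i^2)A\ge0$. By Hodge index,
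$$-\delta_i^2A\le A_i^2A\le(A_iA^2)^2=1/m^2 .$$

*Signs.* Put $\xi=\sum\varepsilon_i\delta_i$, so that $U=A+\xi$ and $V=A-\xi$. Cross terms cancel on averaging over all signs. Hence some choice of signs satisfies
$$2(\xi A^2)^2-\xi^2A\le3/m .$$
Hodge index gives $\xi^2A\le(\xi A^2)^2$, so both $\xi A^2$ and $\xi^2A$ are $o(1)$. Thus $U^2A$, $UVA$ and $V^2A$ are all $1+o(1)$.

Put $s_j=U^{3-j}V^j>0$. As $2A=U+V$, we have $s_j+s_{j+1}=2+o(1)$ for $j=0,1,2$. So $s_0=s_2+o(1)$ and $s_3=s_1+o(1)$. The Hodge inequalities $s_1^2\ge s_0s_2$ and $s_2^2\ge s_1s_3$ now give $s_1=s_2+o(1)$. Therefore every $s_j$ is $1+o(1)$.

*Comparison.* Let $T$ and $D$ be nef and big. The form $xyT$ is negative semidefinite on the orthogonal complement of $V$. Cauchy–Schwarz, applied to the projections of $U$ and $D$ to this complement, gives
$$\left(\frac{UDT}{VDT}-\frac{UVT}{V^2T}\right)^2\le\left(\frac{UVT}{V^2T}\right)^2-\frac{U^2T}{V^2T}.$$
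Consequently, if the ratios of $U^2T$, $UVT$, $V^2T$ are $1+o(1)$, then $UDT/VDT=1+o(1)$.

Apply this with $T=U$ and with $T=V$. We find that the ratios of $U^2D$, $UVD$, $V^2D$ are $1+o(1)$. We may therefore apply it with $T=D$, which gives $UD^2/VD^2=1+o(1)$. ∎

## 4. Effective cones generated by finitely many primes

**Proposition 4.** There is an absolute bound on $\rho$ for all nonfibered $X$ such that $P$ is generated by finitely many primes.

In this section $X$ is not fibered. A big set of primes is *minimal* if no proper subset is big.

**Lemma 5.** There are absolute constants $\rho_0$ and $q$ such that, if $\rho>\rho_0$, every minimal big set $\mathcal L$ has at most $q$ elements.

*Proof.* Among effective integral divisors supported on $\mathcal L$ with $h^0\ge2$, choose $G$ with the least sum of coefficients. Put $h=h^0(G)$. By Lemma 2(a), $G$ is big, so every $E\in\mathcal L$ occurs in it. Minimality gives $h^0(G-E)=1$. Thus $|G|$ has no fixed component, and $G$ is nef on some model $Y$. By (F5), $G^3\le6h$.

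If $h=2$, then (F5) makes $X$ birational to a hypersurface of degree at most $12k^3$ in $\mathbb P^4$. By Noetherian induction, such hypersurfaces have resolutions $W$ with $b_2(W)\le\rho_0$, for an absolute constant $\rho_0$. Since $X$ is minimal, $X\dashrightarrow W$ contracts no divisor, so $\rho\le\rho(W)\le\rho_0$. We may therefore assume $h\ge3$.

Let $S\in|kG|$ be general. It is a smooth surface with $K_S^2>0$, $H^1(\mathcal O_S)=0$ and $\chi(\mathcal O_S)=\chi(kG)\le k^3h$. Noether's formula gives $\rho(S)\le12k^3h$.

Fix $E\in\mathcal L$ and a resolution $\tilde E$ of it. Since $h-1\ge2$, the class $G|_{\tilde E}$ is effective and nonzero, so $(1-k)G|_{\tilde E}$ has no sections. By Bertini, $S|_{\tilde E}$ is reduced. Hence a section of $G$ that vanishes on the set $E\cap S$ vanishes on $E$. Summing over the irreducible curves $C\subset E\cap S$, we get
$$h-1\le\sum_Ch^0(C,G|_C)\le\sum_C(GC+1).$$

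Now sum over $E\in\mathcal L$. The curves that occur are distinct, and their total $G$-degree is at most $G^2S=kG^3$. So at most $kG^3$ of them have positive degree. Those of degree zero are independent in $N^1(S)$ by Hodge index. Therefore
$$|\mathcal L|(h-1)\le2kG^3+\rho(S)\le12(k+k^3)h ,$$
and $q=18(k+k^3)$ works. ∎

Fix the absolute constant $\theta=(1+36^{-q})^{1/2}$.

**Lemma 6.** Let $\mathcal L$ be a minimal big set with $|\mathcal L|\le q$, and let $E^+,E^-\in\mathcal L$ be distinct. There are effective real divisors $G^+,G^-$ supported on $\mathcal L$, each nef and big on some model, such that
$$\operatorname{mult}_{E^\varepsilon}G^\varepsilon\ge\theta\operatorname{mult}_{E^\varepsilon}G^{-\varepsilon}\qquad(\varepsilon=\pm).$$

*Proof.* Contract $\mathcal L\setminus\{E^-\}$ to obtain $Z$, by Lemma 2(b). The image of $E^-$ is big, so its MMP has only small steps. We may thus assume that it is nef. Let $f:Y\to Z$ be a $\mathbb Q$-factorial terminalization. Then $Y$ is a model, and the exceptional primes of $f$ are those of $\mathcal L\setminus\{E^-\}$. Put $G^+=f^*f_*E^-$, and define $G^-$ symmetrically. Write
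$$G^+=xE^++E^-+\cdots,\qquad G^-=E^++yE^-+\cdots .$$
We will show that $x$ and $y$ have denominators at most $6^q$ and that $xy>1$. Then $xy\ge\theta^2$, and multiplying $G^-$ by $\sqrt{x/y}$ proves the lemma.

*Covering curves.* Since $Z$ is $\mathbb Q$-factorial, there is an effective exceptional divisor $\Theta=\sum v_EE$ with $-\Theta$ relatively ample. Let $\ell$ be a general member of a family of contracted curves covering an exceptional prime $E$. It has nonnegative degree on the other primes of $\mathcal L$. So $\Theta\ell<0$ forces $v_E>0$ and $E\ell<0$.

On the minimal resolution $S$ of the normalization of $E$, the divisor $E|_E=K_E$ pulls back to $K_S+\Delta$ with $\Delta\ge0$. Hence $K_S\ell\le E\ell<0$. If $f(E)$ is a curve, then $\ell^2=0$ on $S$, so $K_S\ell=-2$. If $f(E)$ is a point, then $S$ is $\mathbb P^2$ or has a $\mathbb P^1$-fibration, and we choose the family of lines or fibres. In either case we obtain a covering curve $\ell_E$ with $1\le-E\ell_E\le3$.

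*Denominators.* Consider the integer matrix $B=(-\ell_E\cdot E')$, indexed by the exceptional primes. Its diagonal entries lie in $\{1,2,3\}$, its other entries are nonpositive, and $Bv>0$. So conjugation by $\operatorname{diag}(v)$ makes it strictly diagonally dominant. By Gershgorin's theorem its eigenvalues satisfy $0<|\lambda|<6$, whence $0<|\det B|\le6^q$. Cramer's rule, applied to the equations $G^+\ell_E=0$, bounds the denominator of $x$. The same argument applies to $y$.

*The inequality $xy>1$.* The divisor $R=yG^+-G^-$ is $f$-exceptional. Since $G^-$ is movable, $R\ell_E\le0$ for every exceptional $E$. We claim that $R\ge0$. Otherwise take the least $t>0$ with $R+t\Theta\ge0$. Some exceptional $E$ has coefficient zero in this divisor, which gives the contradiction $0\le(R+t\Theta)\ell_E<0$.

The coefficient of $E^+$ in $R$ gives $xy\ge1$. By symmetry, $xG^--G^+\ge0$ as well. If $xy=1$, this last divisor is $-xR$, so $G^-=yG^+$. Their common ample model would then contract every prime of $\mathcal L$. This is impossible, since $G^+$ pushes forward to an ample divisor. ∎

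A *cube* is a polytope combinatorially equivalent to $[0,1]^m$. The count in the next lemma is Nikulin's averaging argument.

**Lemma 7.** Fix $q$ and $m\ge2$. Let $Q$ be a simple $n$-polytope in which every minimal set of facets with empty intersection has at most $q$ elements. If $n$ is large in terms of $q$ and $m$, then some $m$-face of $Q$ is a cube.

*Proof.* Let $\mathcal K$ be the set of facets containing an edge, and let $a,a'$ be the two other facets through its endpoints. Choose a minimal subset $\mathcal L\subset\mathcal K\cup\{a,a'\}$ with empty intersection. A two-face through the edge is obtained by omitting one $c\in\mathcal K$. If it is a triangle, then $a$ and $a'$ meet on it, so $c\in\mathcal L$. Thus each edge lies in at most $q$ triangles.

Let $f_j$ be the number of $j$-faces. There are $nf_0/2$ edges, and each two-face lies in $\binom{n-2}{m-2}$ faces of dimension $m$. So only $O_{q,m}(f_0n^{m-1})$ of the $m$-faces contain a triangle.

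For a generic linear height function, a vertex with $d$ descending edges is the top of exactly $\binom dm$ faces of dimension $m$. The average of $d$ is $n/2$, so convexity gives $f_m\ge f_0\binom{\lfloor n/2\rfloor}m$.

By a theorem of Blind and Blind [BB], an $m$-polytope without triangular two-faces has at least $2^m$ vertices, with equality only for cubes. If no $m$-face is a cube, counting incidences of vertices and $m$-faces gives
$$\binom nm\ge(2^m+1)\left(\binom{\lfloor n/2\rfloor}m-O_{q,m}(n^{m-1})\right).$$
This fails for large $n$. ∎

*Proof of Proposition 4.* Take $m$ from Lemma 3 for our fixed $\theta$, and suppose $\rho$ is large. Let $Q$ be a compact slice of the cone dual to $P$. It is a polytope of dimension $\rho-1$, whose facets are labelled by primes generating the extremal rays of $P$. A set of facets has a common point exactly when its set of primes is not big. Such sets are independent by Lemma 2(b), so $Q$ is simple.

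By Lemmas 5 and 7, some $m$-face of $Q$ is a cube. Let $\mathcal K$ label the facets containing it, and let $E_i^+,E_i^-$ label its opposite sides in direction $i$. Then:

- each set $\mathcal K\cup\{E_i^+,E_i^-\}$ is big;
- no set consisting of $\mathcal K$ and one prime from each pair is big.

A minimal big subset of $\mathcal K\cup\{E_i^+,E_i^-\}$ therefore contains both $E_i^+$ and $E_i^-$. Let $G_i^\pm$ be the divisors that Lemma 6 attaches to it. For each sign vector $\varepsilon$, let $X\dashrightarrow Z_\varepsilon$ contract $\mathcal K\cup\{E_1^{-\varepsilon_1},\dots,E_m^{-\varepsilon_m}\}$.

Choose a common resolution $W$ of $X$, of all the $Z_\varepsilon$, and of the models on which the $G_i^\pm$ are nef. Pull each $G_i^\pm$ back to $W$ from its own model. The result is nef and big, and differs from the strict transform only by divisors exceptional over $X$. Apply Lemma 3 to these classes to get $w$, $\varepsilon$, $U$ and $V$.

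Let $D$ be the pullback to $W$ of an ample divisor on $Z_\varepsilon$. The class $D^2$ is nonnegative on all primes and vanishes on those exceptional over $Z_\varepsilon$. The only component of $G_i^\pm$ that survives on $Z_\varepsilon$ is $E_i^{\varepsilon_i}$. So Lemma 6 gives
$$G_i^{\varepsilon_i}D^2\ge\theta\,G_i^{-\varepsilon_i}D^2\qquad(1\le i\le m).$$
Summing with the weights $w_i$ gives $UD^2\ge\theta\,VD^2$, contrary to Lemma 3. ∎

## 5. Finitely many chambers

**Proposition 8.** Suppose $X$ is not fibered, has finitely many chambers, and has $\rho\ge22$. Then $P$ is generated by finitely many primes.

### 5.1. Divisorial walls

**Lemma 9.** If $X$ is not fibered, each model $Y$ has finitely many divisorial walls.

*Proof.* Fix an ample class $H$ on $Y$. Consider a divisorial wall, with contraction $f$, prime $E$ and curve class $r$. Normalize by $r(H)=1$ and put $e=E/(H^2E)$.

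Since $\dim f(E)\le1$, the quadratic form $ex^2$ vanishes on the pulled-back classes $x\in r^\perp$. It therefore equals $r(x)s(x)$ for a linear form $s$ with $s(H)=1$. Equivalently, as curve classes,
$$2ex=r(x)s+s(x)r .\tag{1}$$
Every curve on $E$ has class in the span $\langle r,s\rangle$. Indeed, if $r(x)=s(x)=0$, then $x|_E$ is pulled back from the point or curve $f(E)$, and $xHE=0$. Hence $x|_E\equiv0$. A plane contains at most two extremal rays, so each prime belongs to at most two walls.

Suppose there are infinitely many walls. Choose a sequence of them with distinct primes $E_j$ and data $e_j,r_j,s_j$. Any $\rho+1$ of these primes satisfy a relation
$$D=\sum_{i\in I}a_iE_i\equiv\sum_{j\in J}a_jE_j ,\tag{2}$$
with $I,J$ disjoint and nonempty and with positive integer coefficients. By Lemma 2(a), $D$ is big.

The $e_j$ and $r_j$ lie in compact sets, and $s_j=2e_jH-r_j$. Pass to a subsequence on which they converge. From now on $e,r,s$ denote the limits, which again satisfy (1).

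The form $r$ is nonzero and is nonnegative on every prime, so it is positive on big classes. By (2), after discarding finitely many indices we have $r(e_j)>0$ for all $j$. The inequalities $r_j(e_j)<0\le r_j(e_i)$ for $i\ne j$ give, in the limit,
$$r(e)=0,\qquad t_j:=r_j(e)\ge0 .$$
Computing $2ee_j$ in two ways by (1), we get
$$t_js_j+s_j(e)r_j=r(e_j)s+s(e_j)r .\tag{3}$$

*Step 1: $s(e)=0$.* Evaluate (3) at $e$ and at $e_j$:
$$2t_js_j(e)=r(e_j)s(e),\qquad t_js_j(e_j)+s_j(e)r_j(e_j)=2r(e_j)s(e_j).$$
The numbers $s_j(e)$, $s(e_j)$ and $s_j(e_j)$ all tend to $s(e)$. If $s(e)\ne0$, the first equation gives $r(e_j)=(2+o(1))t_j$. The second then gives $r_j(e_j)=(3+o(1))t_j\ge0$, a contradiction.

It follows that $t_js_j(e)=0$. The right side of (3) is nonzero, because $r(e_j)>0$ and the forms $r,s$ are either equal or independent. So $t_j=0$ forces $r_j\in\langle r,s\rangle$, which happens at most twice. Discard those indices. Then $t_j>0$ and
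$$t_js_j=2ee_j=r(e_j)s+s(e_j)r .\tag{4}$$

*Step 2: $s(e_i)=0$ for every $i$.* Suppose $s(e_i)\ne0$, and let $j\to\infty$. Computing $2e_ie_j^2$ in two ways gives
$$2r_i(e_j)s_i(e_j)=r_j(e_i)s_j(e_j)+s_j(e_i)r_j(e_j).$$
By (4), $t_is_i(e_j)=t_js_j(e_i)$, and this number is nonzero for large $j$. Dividing by it gives
$$\frac{r_j(e_j)}{t_j}=\frac{2r_i(e_j)}{t_i}-\frac{r_j(e_i)}{s_j(e_i)}\cdot\frac{s_j(e_j)}{t_j}.$$
The first term on the right tends to $2$. There are two cases for the subtracted product.

- If $r=s$, then (4) gives $s_j=r$ and $t_j=2r(e_j)$. The product tends to $1/2$.
- If $r\ne s$, then (4) and $s_j\to s$ give $r(e_j)/t_j\to1$ and $s(e_j)/t_j\to0$. Hence $s_j(e_j)/t_j=2r(e_j)s(e_j)/t_j^2\to0$, and the product tends to $0$.

In both cases $r_j(e_j)>0$ for large $j$, a contradiction.

*Step 3.* Now (4) gives $s_j=s$ for all $j$. Take $D$ as in (2). Since $s(D)=0$, we have $E_jD^2=0$ for all $j$, so $D^3=0$. As $D$ is big, it is not nef, and some curve $C$ has $DC<0$. Then $E_iC<0$ for some $i\in I$. So $C\subset E_i$, and $C\equiv\alpha r_i+\beta s$. Since $s(E_i)=0$ and $r_i(E_i)<0$, we have $\alpha>0$. The right side of (2) now gives $DC=\alpha\,r_i(D)\ge0$, a contradiction. ∎

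### 5.2. Proof of Proposition 8

*Step 1: each chamber $\operatorname{Nef}(Y)$ is rational polyhedral.* Distinct flopping walls lead to distinct chambers. With Lemma 9, this shows that $Y$ has finitely many walls. By (F4), $c_2(Y)^\perp$ is a rational hyperplane with the chamber on one side. It suffices to show that this hyperplane and the wall hyperplanes cover $\partial\operatorname{Nef}(Y)$.

If they do not, an open piece of the boundary consists of nonbig classes $x$, which satisfy $x^3=0$ and $c_2(Y)x>0$. For $H$ ample the form $Hxy$ is nondegenerate, so the cubic form involves all $\rho$ variables essentially. Hence it is either absolutely irreducible, or the product of a rational linear form and a rational quadratic form of rank at least $\rho-1$. In particular it is reduced. By dimension and invariance of domain, our boundary piece contains an open subset of its smooth real zero locus.

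Rational points are dense in that locus. In the irreducible case, this is weak approximation for the smooth locus of a geometrically integral, nonconical cubic hypersurface of dimension at least $17$ [SJ]. In the reducible case, use Meyer's theorem and projection from a smooth rational point of the quadric.

We obtain a rational nonbig nef class of positive $c_2$-degree. By (F4) it defines a fibration, a contradiction.

*Step 2: $M$ and $P$ are rational polyhedral.* The convex cone $M$ is the union of the finitely many chambers, so it is rational polyhedral. If a prime $E$ is not in $M$, the $E$-MMP has a divisorial step. The first such step occurs on a model and contracts $E$. By Lemma 9 there are only finitely many such primes. Together with $M$ they generate $P$.

It remains to show that every extremal ray of $P$ contains a prime. Suppose one does not. It is then an extremal ray of $M$, spanned by a nonbig integral class $L$. Choose a linear form $\eta\ge0$ on $P$ that vanishes on $P$ only along this ray. Then $\eta$ is positive on every prime. By (F4), $c_2(Y)L=0$ on each model $Y$ where $L$ is nef.

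*Step 3: $L$ lies on no divisorial wall.* Suppose $L=f^*L_Z$, where $f:Y\to Z$ is the contraction of such a wall, with exceptional prime $E$. We claim that $L|_E\equiv0$. This is clear if $f(E)$ is a point.

Suppose $f(E)$ is a curve $C$. A general very ample surface $T\subset Z$ has $T\cdot C$ Du Val points, and $S=f^{-1}T$ is its minimal resolution. Each such point has orbifold Euler number less than $1$ and is replaced by a curve of Euler number at least $2$. Adjunction gives $c_2(Y)S=\chi_{\rm top}(S)-T^3$ and $\hat c_2(Z)T=\chi_{\rm orb}(T)-T^3$. So by (F4),
$$c_2(Y)f^*T\ge\hat c_2(Z)T+T\cdot C\ge T\cdot C .$$
By continuity this holds for nef $T$. Taking $T=L_Z$ gives $L_Z\cdot C=0$, which proves the claim.

Let $H$ be an ample divisor on $Y$. By (F5), $h^0(H+tL)\to\infty$ as the integer $t$ grows. For fixed $j$, the line bundles $(H+tL-jE)|_E$ have a fixed numerical class, so their spaces of sections have bounded dimension. Hence, for any positive integer $a$, the divisor $H+tL-aE$ has a section for large $t$. This gives $a\,\eta(E)\le\eta(H)$ for all $a$, contrary to $\eta(E)>0$.

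*Step 4.* By (F3)(iii), the quadratic form $Lx^2$ is the same on all models where $L$ is nef. It is nonzero.

Let $\Phi$ be a facet of $M$ containing $L$. It is a union of facets of chambers, one of which contains $L$. That chamber facet is not a flopping wall, because it lies in $\partial M$. It is not a divisorial wall, by Step 3. So it contains no big class, and the cubic of its model vanishes on the hyperplane spanned by $\Phi$. Differentiating in the direction $L$ shows that $Lx^2$ vanishes on this hyperplane.

A nonzero quadratic form vanishes on at most two hyperplanes. But an extremal ray of $M$ lies on at least $\rho-1$ facets. This contradiction proves Proposition 8. ∎

## 6. The divided case

**Proposition 10.** If $\Gamma$ divides $\Omega$ and $\rho>9$, then $\partial\Omega$ contains no nontrivial segment.

*Proof. Step 1: the volume vanishes on $\partial M$.* The discrete group $\Gamma$ acts properly on the projectivized big cone, since this domain is properly convex. Suppose points $u_j\in\Omega$ converge to a big point $u$. Choose $\gamma_j\in\Gamma$ moving $u_j$ into a fixed compact subset of $\Omega$. By properness only finitely many $\gamma_j$ occur, so $u\in\Omega$.

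*Step 2: a segment gives a triangle.* This is Benzécri's rescaling argument [Bz]. Suppose $\partial\Omega$ contains a maximal nontrivial segment, with endpoints represented by $x,y\in M$. Fix $z\in\operatorname{int}M$. By cocompactness, along a subsequence there are positive scalar multiples $g_j$ of elements of $\Gamma$ with
$$g_j(x+y+z/j)\to p\in\operatorname{int}M .$$
Since $M$ contains no line, we may assume that $g_jx$, $g_jy$ and $g_jz/j$ converge to classes $v_1,v_2,v_3\in M$. Their sum is $p$.

As $x+y\in\partial M$, we have $v_1+v_2\in\partial M$. For $\delta>0$, maximality gives $x-\delta y\notin M$, so $x-\delta y+z/j\notin M$ for large $j$. Hence $v_1-\delta v_2+v_3\notin\operatorname{int}M$. Letting $\delta\to0$ gives $v_1+v_3\in\partial M$. Likewise $v_2+v_3\in\partial M$.

*Step 3: the triangle lies in one chamber.* For $t\in\mathbb R_{\ge0}^3$, put $u(t)=\sum t_iv_i$ and $g(t)=\operatorname{vol}u(t)$. If all $t_i>0$, then $u(t)\in\operatorname{int}M$. If some $t_i=0$, then $g(t)=0$ by Step 1.

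By (F3)(iii), the volume is $C^2$ on $\operatorname{int}M$, and $\partial_i^2g=6u(t)v_i^2$ on a model where $u(t)$ is nef. This is nonnegative, because the square of a movable class is a limit of effective curve classes. So $g$ is convex in each variable, and $g(t)/t_i$ is nondecreasing in $t_i$.

The function $g(t)/(t_1t_2t_3)$ is thus nondecreasing in every variable and homogeneous of degree zero. It is therefore constant:
$$g(t)=c\,t_1t_2t_3 .$$
Some chamber $\operatorname{Nef}(Y)$ contains $u(t)$ for a nonempty open set of $t$. The polynomials $g(t)$ and $(u(t)^3)_Y$ then coincide. By (F3)(i), $u(t)$ is nef on $Y$ whenever all $t_i>0$.

*Step 4.* For $u\in\operatorname{int}M$, put $\sigma(u)=\inf_{Y'}c_2(Y')u$, where $Y'$ runs over all models. By (F3)(ii), the infimum is attained on any model where $u$ is nef. In particular $\sigma\ge0$, and $c_2(Y)$ is nonnegative on $M$.

The function $\sigma/\operatorname{vol}^{1/3}$ on $\Omega$ is $\Gamma$-invariant and bounded on compact sets, so it is bounded. By Step 3 there is a constant $c'$ with
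$$0\le c_2(Y)u(t)\le c'(t_1t_2t_3)^{1/3}.$$
Letting $t$ tend to the coordinate vectors gives $c_2(Y)v_i=0$ for each $i$. Thus $c_2(Y)$ is nonnegative on $M$ and vanishes at the interior point $p$. Hence $c_2(Y)\equiv0$, and (F4) gives $\rho\le9$, a contradiction. ∎

## 7. Proof of Theorem 1

(a) Calabi–Yau threefolds admitting a fibration form a bounded family [EFGMS, Corollary 1.2], and flops preserve $\rho$. This settles the fibered case. If $X$ is not fibered and has finitely many chambers, then either $\rho\le21$, or Propositions 8 and 4 bound $\rho$. Let $B_0$ be the largest of these bounds.

(b) Suppose $\rho>9$. By Proposition 10, $\Omega$ is strictly convex. Let $\Gamma_0$ consist of the elements of $\Gamma\cap\mathrm{SL}(\rho,\mathbb Z)$ that are congruent to the identity modulo $3$. It is torsion-free and has finite index in $\Gamma$. So $\Omega/\Gamma_0$ is a closed aspherical manifold of dimension $\rho-1$. Hence $\Gamma_0$ is finitely generated and has cohomological dimension $\rho-1$.

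A group dividing a strictly convex domain is word-hyperbolic [Be, Theorem 1.1], and its inclusion is projective Anosov [GW, Proposition 6.1]. The conjecture therefore forces $\rho\le N$.

(c) Every $X$ with $\rho>b$ falls under (a) or (b). ∎
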